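\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zk}{\mathbb{Z}/k\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\Delta}}

\begin{document}
\title{Rank-one transformations, odometers, and weak limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A05, 37A35}
\keywords{rank-one transformation, odometer, finite factor, weak limit}

\begin{abstract}
Foreman, Gao, Hill, Silva and Weiss determined from the cutting and spacer
parameters when a rank-one transformation (a) has a given finite cyclic factor,
(b) has a given odometer factor, and (c) is isomorphic to a given odometer. We give
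short proofs of these theorems, and of the versions in which the target is not
specified, using one convolution identity and one weak limit. The argument also
shows that in (a) a majority condition on a single tower base is enough, and that
one of their two conditions for being isomorphic to some odometer can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Von Neumann's isomorphism problem \cite{vN} asks how to decide whether two
measure-preserving transformations are isomorphic. Foreman, Rudolph and Weiss
\cite{FRW} proved that isomorphism is not a Borel relation on the ergodic
transformations, but that it is Borel on those of rank one. This invites explicit
criteria in terms of the parameters of a rank-one construction. Foreman, Gao, Hill,
Silva and Weiss \cite{FGHSW} found such a criterion when one of the two
transformations is an odometer. Our purpose is to give a simpler proof of their
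result, which is Theorem~\ref{given} below, and of the description of finite
factors on which it rests.

The proof in \cite{FGHSW} builds a factor map onto $\Zk$ by successive
approximation. One selects stages with summable errors, corrects the labels of each
selected tower by a constant accumulated from the earlier ones, and shows that the
labels stabilize almost everywhere. The reverse implication is a count of levels
that are almost contained in a fiber. For the isomorphism theorem one returns to
the approximating maps and makes a separate series of estimates in each direction.
Johnson and McClendon \cite{JM} extended the results to $\Z^d$-actions, treating
finite factors by the same plan. Danilenko and Vieprik \cite{DV1} extended them to
nonsingular actions of countable groups, with criteria in the form of summability
conditions along a subsequence of the stages. In \cite{DV2} they recovered the
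description of odometer factors from a general theorem on rank-one factors. We
consider only the original setting of a single transformation preserving a
probability measure.

Our proof has three steps.
\begin{enumerate}
\item Color the levels of each tower by their indices modulo $k$, and take a weak
limit of the colorings. The sets on which a color has weight greater than $1/2$ are
disjoint and cyclically permuted. If one of them is not null, they form a finite
factor. No colorings have to be matched and no errors have to be summed.
\item Given a finite factor, its distributions on two tower bases are related by a
convolution, and convolution does not increase the maximum of a probability vector.
This gives the reverse implication.
\item The quantity in the isomorphism criterion converges to the normalized
distance from a tower base to the finite factor. This one limit gives both
directions of the isomorphism theorem.
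\end{enumerate}
The first step needs less than is assumed in \cite{FGHSW}, and we obtain the weaker
sufficient conditions (iii) of Theorem~\ref{finite} and (III) of
Theorem~\ref{some}.

The tools themselves are familiar. Weak limits and joinings are standard in the
study of rank one; see for instance \cite{JRR}, which builds on work of King and of
Ryzhikov. Our weak limit is the density of a joining of the transformation with
$\Zk$. The convolution structure of the towers also underlies the description of
the eigenvalues of a rank-one transformation by Choksi and Nadkarni \cite{CN}. No
result from these papers, or from \cite{FGHSW,JM,DV1,DV2}, is used in the proofs.

Section~\ref{Pre} fixes notation and proves the standard facts that we need.
Finite factors are treated in Section~\ref{Fin}, odometer factors in
Section~\ref{Odo}, and isomorphism in Section~\ref{Iso}. Theorem numbers quoted
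from \cite{FGHSW} are those of the arXiv version.

\section{Preliminaries}\label{Pre}

\subsection{Measure-preserving transformations}
Throughout, $T$ is an invertible measure-preserving transformation of a nonatomic
Lebesgue probability space $(X,\mu)$, and null sets are ignored. A \emph{factor
map} is a measure-preserving map that intertwines two transformations, and an
\emph{isomorphism} is an invertible factor map. Density and closure of families of
sets refer to the metric $\mu(A\sd B)$. We use two textbook facts. A factor map
between Lebesgue spaces is an isomorphism exactly when the preimages of measurable
sets are dense, and a bounded sequence in $L^2(\mu)$ has a weakly convergent
subsequence.

\subsection{Rank-one transformations}
Take cutting parameters $r_n\ge2$ and spacer parameters $s_{n,i}\ge0$, where
$n\in\N=\{0,1,\dots\}$ and $1\le i\le r_n$. Put $h_0=1$,
$h_{n+1}=r_nh_n+\sum_i s_{n,i}$, and
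\[
I_{n,n+1}=\{th_n+s_{n,1}+\dots+s_{n,t} : 0\le t<r_n\}.
\]
We say that $T$ is \emph{rank-one} with these parameters if there are sets $B_n$
with the following properties. The \emph{levels} $T^iB_n$, $0\le i<h_n$, of the
\emph{stage-$n$ tower} are disjoint; $B_n=\bigcup_{i\in I_{n,n+1}}T^iB_{n+1}$; and
finite unions of levels are dense. For $m\le n$ we then have
\[
B_m=\bigcup_{i\in I_{m,n}}T^iB_n,\qquad
I_{m,n}=I_{m,m+1}+\dots+I_{n-1,n}\subseteq\{0,\dots,h_n-1\},
\]
where $I_{n,n}=\{0\}$ and $|I_{m,n}|=r_m\cdots r_{n-1}$. Write $X_n$ for the union
of the levels at stage $n$. A level is a union of levels at every later stage, so
the following hold.
\begin{enumerate}
\item[(R1)] $\mu(X_n)\to1$ and $\mu(B_n)\to0$.
\item[(R2)] If $\mu(A)>0$ and $\epsilon>0$, then for all large $n$ some level $L$
at stage $n$ has $\mu(A\cap L)>(1-\epsilon)\mu(L)$. Indeed, this inequality holds
for a union of levels close enough to $A$, hence for one level in that union.
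\item[(R3)] $T$ is ergodic. Indeed, an invariant set fills all levels of a tower in
the same proportion, so (R2) and (R1) apply.
\item[(R4)] A $T$-invariant algebra of sets is dense exactly when its closure
contains every $B_l$. Indeed, the closure is again a $T$-invariant algebra.
\end{enumerate}

\subsection{Finite cyclic permutations and odometers}
For $k\ge1$ we regard $\Zk$ as the transformation $j\mapsto j+1$ with the uniform
measure, and write $[i]_k$ for the residue of $i$. Any measurable
$\pi:X\to\Zk$ with $\pi\circ T=\pi+1$ is a factor map, since its fibers have equal
measure.

Let $k_0\mid k_1\mid\cdots$ be an unbounded sequence of positive integers, and let
$K$ be the set of all divisors of its terms. The \emph{odometer} $\OK$ is the
inverse limit of the transformations $\Z/k_t\Z$. The sets $K$ that arise are the
infinite sets of positive integers closed under divisors and least common
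multiples.

Suppose that $T$ is ergodic, that $d\mid k$, and that $\pi$ and $\pi'$ are factor
maps onto $\Zk$ and $\Z/d\Z$. Then $[\pi]_d-\pi'$ is invariant, hence constant. So
the finite $T$-invariant algebra
\[
\A_k=\{\pi^{-1}(E):E\subseteq\Zk\}
\]
does not depend on the choice of $\pi$, and $\A_d\subseteq\A_k$. The next lemma is
classical.

\begin{lemma}\label{odometer}
Let $T$ be ergodic and factor onto $\Zk$ for every $k\in K$. Then $T$ factors onto
$\OK$, and it is isomorphic to $\OK$ exactly when $\bigcup_{k\in K}\A_k$ is dense.
\end{lemma}

\begin{proof}
Choose factor maps $\pi_t$ onto $\Z/k_t\Z$. Adding constants to
$\pi_1,\pi_2,\dots$ in turn, we arrange that $[\pi_{t+1}]_{k_t}=\pi_t$. Then
$(\pi_t)_t$ is a factor map onto $\OK$. Any factor map onto $\OK$ pulls the algebra
of cylinder sets back to $\bigcup_t\A_{k_t}=\bigcup_{k\in K}\A_k$, so it is an
isomorphism exactly when this algebra is dense.
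\end{proof}

\subsection{Residue classes of levels}
Let $T$ be rank-one and fix $k$. For $D\subseteq\Zk$ put
\[
R_n(D)=\bigcup\{T^iB_n: 0\le i<h_n,\ [i]_k\in D\},
\]
and write $R_n(j)$ for $R_n(\{j\})$. The levels of a tower have equal measure, so
for $l\le m\le n$ the quantities that appear in the criteria can be written in two
ways:
\begin{align}
p_{m,n}(j)&:=\frac{|\{i\in I_{m,n}:[i]_k=j\}|}{|I_{m,n}|}
=\frac{\mu(B_m\cap R_n(j))}{\mu(B_m)},\label{p}\\
b_k(l,m)&:=\min_{D}\frac{|\{0\le i<h_m:[i]_k\in D\}\sd I_{l,m}|}{|I_{l,m}|}
=\min_D\frac{\mu(B_l\sd R_m(D))}{\mu(B_l)}.\label{b}
\end{align}
We also put $a_k(m,n)=\max_j p_{m,n}(j)$. Both $a_k$ and $b_k$ depend only on the
cutting and spacer parameters.

\section{Factoring onto a cyclic permutation}\label{Fin}

The sets $R_n(j)$ almost form a finite factor, since $T$ permutes them cyclically
except at the ends of the tower. They need not converge as $n$ grows, but their
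indicator functions always have weak limit points.

\begin{lemma}\label{weak}
Every infinite set of stages contains a sequence along which, for each $j\in\Zk$,
the functions $\one_{R_n(j)}$ converge weakly in $L^2(\mu)$ to some $g_j$. The
limits satisfy
\[
g_j\ge0,\qquad \sum_j g_j\le1,\qquad g_{j+1}=g_j\circ T^{-1}.
\]
\end{lemma}

\begin{proof}
The sequence exists by weak compactness. The two inequalities hold for the
indicators and pass to weak limits. The identity holds because
$TR_n(j)\sd R_n(j+1)$ lies in $B_n\cup T^{h_n}B_n$, whose measure tends to $0$.
\end{proof}

In the other direction, a finite factor can be read off from the towers.

\begin{lemma}\label{read}
Let $\pi:X\to\Zk$ be a factor map, and let
$\nu_n(c)=\mu(B_n\cap\pi^{-1}(c))/\mu(B_n)$ be its distribution on $B_n$. Let
$\theta_n=\nu_n(c_n)$ be the largest value of $\nu_n$. Then:
\begin{enumerate}
\item[\rm(a)] $\theta_n\to1$;
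\item[\rm(b)] $a_k(m,n)\ge\theta_m$ for all $n\ge m$;
\item[\rm(c)] $\mu\bigl(R_n(D)\sd\pi^{-1}(D+c_n)\bigr)\le1-\theta_n\mu(X_n)$ for
all $D\subseteq\Zk$.
\end{enumerate}
\end{lemma}

\begin{proof}
The distribution of $\pi$ on $T^iB_n$ is $\nu_n$ shifted by $i$. Thus (a) follows
from (R2) with $A=\pi^{-1}(0)$. Averaging over $i\in I_{m,n}$ gives
\[
\theta_m=\nu_m(c_m)=\sum_{j}p_{m,n}(j)\,\nu_n(c_m-j)\le\max_j p_{m,n}(j),
\]
which is (b). Finally, $\pi$ equals $i+c_n$ on a proportion $\theta_n$ of each
level $T^iB_n$. These points form a set of measure $\theta_n\mu(X_n)$ on which the
two sets in (c) agree.
\end{proof}

The equivalence of (i) and (ii) below is \cite[Theorem 3.1]{FGHSW}.

\begin{theorem}\label{finite}
For a rank-one transformation $T$ and an integer $k\ge1$, these conditions are
equivalent.
\begin{enumerate}
\item[\rm(i)] $T$ factors onto $\Zk$.
\item[\rm(ii)] For every $\eta>0$ there is $N$ such that, whenever $n\ge m\ge N$,
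some $j\in\Zk$ satisfies
\[
\frac{|\{i\in I_{m,n}:[i]_k\ne j\}|}{|I_{m,n}|}<\eta .
\]
\item[\rm(iii)] $\limsup_{n\to\infty}a_k(m,n)>1/2$ for some $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (ii) says that $\inf_{n\ge m}a_k(m,n)\to1$ as $m\to\infty$. So it follows
from (i) by Lemma~\ref{read}(a) and (b), and it implies (iii).

Assume (iii). There are $j_0\in\Zk$ and $\alpha>1/2$ such that
$p_{m,n}(j_0)\ge\alpha$ for infinitely many $n$. Apply Lemma~\ref{weak} to these
stages, and put
\[
E_j=\{x:g_j(x)>1/2\}.
\]
By that lemma the sets $E_j$ are disjoint and $TE_j=E_{j+1}$. By \eqref{p} we have
$\int_{B_m}g_{j_0}\,d\mu\ge\alpha\mu(B_m)$, so $E_{j_0}$ is not null. By ergodicity
the $E_j$ cover $X$, and the map equal to $j$ on $E_j$ is a factor map onto $\Zk$.
\end{proof}

The constant $1/2$ cannot be lowered, because $a_2(m,n)\ge1/2$ for every rank-one
transformation, including those with no factor $\Z/2\Z$.

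An ergodic transformation is totally ergodic exactly when it has no factor $\Zk$
with $k>1$. (The reason is recalled in the proof of Theorem~\ref{some}.) We
therefore obtain \cite[Corollary 3.2]{FGHSW}, with one more equivalent condition.

\begin{corollary}
A rank-one transformation has a nontrivial finite cyclic factor exactly when some
$k>1$ satisfies condition {\rm(ii)} of Theorem~\ref{finite}. It is totally ergodic
exactly when $\limsup_n a_k(m,n)\le1/2$ for all $k>1$ and all $m$.
\end{corollary}

\section{Factoring onto an odometer}\label{Odo}

The finite factors of a transformation determine its odometer factors, so
\cite[Theorem 4.1 and Corollary 4.2]{FGHSW} follow at once.

\begin{theorem}\label{factor}
A rank-one transformation $T$ factors onto $\OK$ exactly when every $k\in K$
satisfies condition {\rm(ii)}, or equivalently {\rm(iii)}, of Theorem~\ref{finite}.
It factors onto some odometer exactly when infinitely many $k$ satisfy that
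condition.
\end{theorem}

\begin{proof}
Since $\OK$ factors onto $\Zk$ for each $k\in K$, the first assertion follows from
Theorem~\ref{finite} and Lemma~\ref{odometer}. For the second, consider the set of
all $k$ such that $T$ factors onto $\Zk$. It is closed under divisors and, by the
Chinese remainder theorem, under products of coprime elements. Hence it is closed
under least common multiples. If it is infinite, it defines an odometer to which
the first assertion applies. Conversely, any odometer factor makes it infinite.
\end{proof}

\section{Being isomorphic to an odometer}\label{Iso}

It remains to decide when the finite factors generate all measurable sets. We now
prove the main theorem, \cite[Theorem 5.1]{FGHSW}.

\begin{theorem}\label{given}
For a rank-one transformation $T$ and an odometer $\OK$, these conditions are
equivalent.
\begin{enumerate}
\item[\rm(I)] $T$ is isomorphic to $\OK$.
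\item[\rm(II)] The parameters of $T$ satisfy {\rm(IIa)} and {\rm(IIb)}.
\begin{enumerate}
\item[\rm(IIa)] For every $k\in K$ and $\eta>0$ there is $N$ such that, whenever
$n\ge m\ge N$, some $j\in\Zk$ satisfies
\[
\frac{|\{i\in I_{m,n}:[i]_k\ne j\}|}{|I_{m,n}|}<\eta .
\]
\item[\rm(IIb)] For every $l\in\N$ and $\epsilon>0$ there are $k\in K$ and $N\ge l$
such that, whenever $m\ge N$, some $D\subseteq\Zk$ satisfies
\[
\frac{|\{0\le i<h_m:[i]_k\in D\}\sd I_{l,m}|}{|I_{l,m}|}<\epsilon .
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

In \cite{FGHSW} the index $i=h_m$ is also allowed in the last display. This changes
the quotient by at most $1/|I_{l,m}|\le2^{l-m}$, and so has no effect on this
theorem or the next.

\begin{proof}
By Theorem~\ref{finite}, (IIa) says that $T$ factors onto $\Zk$ for every $k\in K$.
This also follows from (I), so we may assume it and show that (I) is equivalent to
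(IIb).

Fix $k\in K$ and a factor map $\pi$ onto $\Zk$. As $D$ runs over the subsets of
$\Zk$, the set $\pi^{-1}(D+c_m)$ runs over $\A_k$. The bound in
Lemma~\ref{read}(c) tends to $0$, so \eqref{b} and the triangle inequality give
\[
\lim_{m\to\infty}b_k(l,m)=\min_{A\in\A_k}\frac{\mu(B_l\sd A)}{\mu(B_l)} .
\]
Thus (IIb) says precisely that every $B_l$ lies in the closure of
$\bigcup_{k\in K}\A_k$. By (R4) and Lemma~\ref{odometer}, this is equivalent to (I).
\end{proof}

Now we leave the odometer unspecified. The equivalence of (I) and (II) below is
\cite[Theorem 5.2]{FGHSW}. Condition (III) shows that the requirement on $a_k$ is
redundant there.

\begin{theorem}\label{some}
For a rank-one transformation $T$, these conditions are equivalent.
\begin{enumerate}
\item[\rm(I)] $T$ is isomorphic to some odometer.
\item[\rm(II)] For every $l\in\N$ and $\epsilon>0$ there is $k\ge1$ with the
following property. For every $\eta>0$ there is $N\ge l$ such that
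$a_k(m,n)>1-\eta$ and $b_k(l,m)<\epsilon$ whenever $n>m\ge N$.
\item[\rm(III)] For every $l\in\N$ and $\epsilon>0$ there is $k\ge1$ such that
$b_k(l,m)<\epsilon$ for infinitely many $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{given} shows that (I) implies (II), and (II) clearly implies (III).
Assume (III), and let $\mathcal I_k$ be the $\sigma$-algebra of $T^k$-invariant
sets.

Given $l$ and $\epsilon$, there are $k$ and a single $D\subseteq\Zk$ such that
$\mu(B_l\sd R_m(D))<\epsilon$ for infinitely many $m$. Apply Lemma~\ref{weak} to
these stages and put $g=\sum_{j\in D}g_j$. Then $g$ is $T^k$-invariant,
$0\le g\le1$, and along the chosen sequence
\[
\int|\one_{B_l}-g|\,d\mu=\int_{B_l}(1-g)\,d\mu+\int_{X\setminus B_l}g\,d\mu
=\lim_m\mu(B_l\sd R_m(D))\le\epsilon .
\]
So $\{g>1/2\}\in\mathcal I_k$ is within $2\epsilon$ of $B_l$. By (R4), the
increasing union $\bigcup_t\mathcal I_{t!}$ is dense.

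The rest is standard. By ergodicity, a non-null set in $\mathcal I_k$ has $k$
translates that cover $X$, so its measure is at least $1/k$. Hence $\mathcal I_k$
has finitely many atoms, and $T$ permutes them in one cycle. That is,
$\mathcal I_k=\A_d$, where $d$ is the number of atoms. Write
$\mathcal I_{t!}=\A_{k_t}$. These algebras increase and each has atoms of equal
measure, so $k_t\mid k_{t+1}$. Their union is dense and $\mu$ is nonatomic, so
$k_t\to\infty$. Lemma~\ref{odometer} now gives (I).
\end{proof}

We finish by computing $a_k$ and $b_k$ for the example in \cite{FGHSW}, which has
an odometer factor without being an odometer.

\smallskip
\noindent\textbf{Example.}
Let $r_n=4$ and $s_{n,2}=2^{n+1}$, with no other spacers. Then
\[
h_n=2^n(2^{n+1}-1),\qquad I_{n,n+1}=\{0,h_n\}+\{0,4^{n+1}\}.
\]
If $k=2^t$, then $a_k(m,n)=1$ for $n\ge m\ge t$. If $k$ is not a power of $2$, then
$a_k(m,n)\le1/2$ for $n>m$, because $I_{m,n}$ splits into pairs with difference
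$4^{m+1}$. By Theorem~\ref{finite}, the finite cyclic factors are exactly those of
order a power of $2$. So the dyadic odometer is a factor, and it is the only
odometer that could be isomorphic to $T$.

Let $k=2^t$ and $m\ge t$. Since $h_u$ is an odd multiple of $2^u$, the set
$\{0,h_0\}+\dots+\{0,h_{t-1}\}$ is a complete system of residues modulo $k$, and
$I_{0,m}$ is a disjoint union of translates of it. Each residue class in
$\{0,\dots,h_m-1\}$ therefore has $4^m/k$ elements in $I_{0,m}$ and $(4^m-2^m)/k$
elements outside it. Hence $b_k(0,m)=1-2^{-m}$, and (IIb) of Theorem~\ref{given}
fails.

\end{document}
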